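\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Joinings of H\"older time-changes]{Classification of joinings for H\"older time-changes of unipotent flows on quotients of Lorentz groups}
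\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tilde u^t$ be a time-change of a unipotent flow on $SO_0(n,1)/\Gamma$, $n\ge3$, and let $\tilde u_Y^t$ be a time-change of a unipotent flow on an irreducible semisimple quotient. Both are assumed H\"older, with arbitrary positive exponent. We prove that every ergodic joining of the two flows either is algebraic up to cohomology or factors through a standard (loosely Kronecker) flow. The second alternative does occur with a nontrivial standard flow. We also describe the joinings of $\tilde u^t$ with an arbitrary ergodic flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
We work with the following data:
\begin{itemize}
\item $G=SO_0(n,1)$ with $n\ge3$, a lattice $\Gamma\subset G$, and $X=G/\Gamma$;
\item a connected linear semisimple group $G_Y$ without compact factors, an irreducible lattice $\Gamma_Y\subset G_Y$, and $Y=G_Y/\Gamma_Y$;
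\item the Haar probability measures $m_X,m_Y$, and nontrivial unipotent flows $u^t,u_Y^t$ on $X,Y$;
\item functions $\tau,\tau_Y$ of integral $1$, bounded away from $0$ and $\infty$, which are \textit{H\"older}: $|\tau(gx)-\tau(x)|\ll d(g,e)^\theta$ for some $\theta\in(0,1]$, and likewise for $\tau_Y$;
\item the time-changes $\tilde u^t,\tilde u^t_Y$ defined by $\tau,\tau_Y$, which preserve $\mu=\tau m_X$ and $\nu=\tau_Ym_Y$.
\end{itemize}
Our aim is to find all ergodic joinings of $\tilde u^t$ and $\tilde u_Y^t$.

For $\tau\equiv\tau_Y\equiv1$ this is Ratner's joinings theorem \cite{R90}: an ergodic joining is the product or is algebraic. Ratner obtained the same dichotomy for $C^1$ time-changes of horocycle flows \cite{R87}. Her proof rests on the H-property, which is not available for time-changes when $n\ge3$. Dong, Kanigowski and Wei \cite{DKW} proved disjointness of time-changed horocycle flows from other unipotent flows. For Lorentz groups, Tang \cite{T2} treated the case where one flow is not time-changed, assuming either an $L^1$ bound on certain transfer functions or that the joining is a compact extension. Isomorphisms and factor maps between time-changes are better understood \cite{R86,T1,AFR}. Lindenstrauss and Wei \cite{LW} and Nguyen and Wei \cite{NW} showed that, outside the loosely Kronecker case, they are algebraic with no regularity assumption. Those results concern joinings carried by graphs. The main difficulty with a general joining is that its fibres may be large.

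We show that large fibres have a single source. Call an ergodic flow \textit{standard} if it is Kakutani equivalent to an irrational linear flow on $\mathbf T^2$, or is periodic or trivial.

\begin{defn}\label{def}
(1) A joining $\rho$ of two ergodic flows $X,Y$ \textit{factors through} a flow $Z$ if it extends to an ergodic joining of $X,Y,Z$ in which $X$ and $Y$ are conditionally independent given $Z$.

(2) Let $\Phi:G_Y\to G$ be a surjective homomorphism with finite kernel and $\Phi(u_Y^t)=u^t$. Let $g_0\in G$, and let $\Gamma_0\subset\Gamma_Y$ have finite index, with $\Phi(\Gamma_0)\subset g_0\Gamma g_0^{-1}$. On $W=G_Y/\Gamma_0$ put $\pi(g\Gamma_0)=\Phi(g)g_0\Gamma$ and $p(g\Gamma_0)=g\Gamma_Y$. Suppose that a measurable $F:W\to\R$ satisfies
\begin{equation}\label{coh}
\int_0^s(\tau_Y\circ p-\tau\circ\pi)(u_Y^rw)\,dr=F(u_Y^sw)-F(w).
\end{equation}
The image of $(\tau_Y\circ p)\,m_W$ under $w\mapsto(\tilde u^{F(w)}\pi(w),p(w))$ is a joining of $\tilde u^t$ and $\tilde u^t_Y$. Such joinings are called \textit{algebraic}.
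\end{defn}

\begin{thm}[Classification of joinings]\label{A}
For every ergodic joining $\rho$ of $\tilde u^t$ and $\tilde u_Y^t$, exactly one of the following holds:
\begin{enumerate}
\item $\rho$ is algebraic;
\item $\rho$ factors through a standard flow.
\end{enumerate}
\end{thm}

The product joining is the case of the trivial standard flow. Most of the proof uses nothing about the second flow. Let $C\subset G$ be the centralizer of $U=\{u^t\}$.

\begin{thm}[Joinings with an arbitrary flow]\label{B}
Let $\rho=\int\rho_y\,dy$ be an ergodic joining of $\tilde u^t$ with any ergodic flow. Then either almost every $\rho_y$ is carried by finitely many $C$-orbits, or $\rho$ factors through a standard flow $Z$. In the second case $Z$ can be taken to be an inverse limit of factors of ergodic finite extensions of $\tilde u^t$.
\end{thm}

This is the counterpart for time-changes of \cite[Theorem 1.1]{T2}. It reduces Ratner's dichotomy, a statement about pairs of flows, to a property of $\tilde u^t$ alone.

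\begin{cor}[Criterion for Ratner's dichotomy]\label{cor}
Suppose that $\tilde u^t$ is disjoint from all standard flows, or only that every standard factor of every ergodic finite extension of $\tilde u^t$ is independent of $X$. Then for every $Y$ and $\tau_Y$, each ergodic joining of $\tilde u^t$ and $\tilde u_Y^t$ is the product or is algebraic.
\end{cor}

Alternative (2) of Theorem \ref{A} cannot be replaced by $\rho=\mu\times\nu$.

\begin{prop}[Existence of standard factors]\label{ex}
If $\Gamma$ is cocompact, then for every $\omega>0$ there is a H\"older $\tau$ for which $\tilde u^t$ has an eigenfunction of frequency $\omega$. In particular, any two compact quotients of Lorentz groups carry H\"older time-changes that are not disjoint.
\end{prop}

\begin{rem}
When $\tau\equiv1$, the fibres of a non-product ergodic joining lie in finitely many $C$-orbits by \cite[Theorem 1.1]{T2}. Proposition \ref{alg} below then shows that the joining is algebraic. So for H\"older $\tau_Y$ the hypotheses on weights and on $L^1$ transfer functions in \cite[Theorem 1.3]{T2} can be dropped. We do not determine here which other $\tau$ satisfy the hypothesis of Corollary \ref{cor}, and we do not claim that $Z$ can be chosen independently of $\rho$.
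\end{rem}

\subsection{Structure of the paper}
Section \ref{s2} contains background material. In Section \ref{s3} we prove a stationary form of Ratner's basic lemma \cite{R86}, following the effective gaps of \cite{T1,T2}. It shows that the fibres of a joining either lie in finitely many $C$-orbits or are polynomially large. In the second case we call the joining diffuse.

The two new steps come next. In Section \ref{s4} we show that a diffuse joining comes from a diffuse \emph{factor} of a finite extension. For general flows, joinings need not come from factors \cite{Ru}. Here we take a self-joining of almost maximal dimension. Further samples from it carry too little information to cross the gap found in Section \ref{s3}. In Section \ref{s5} we show that diffuse factors are standard. Shearing makes the names of such a factor overlap their own translates, and the spectral gap spreads this overlap to independent pairs of orbits.

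Section \ref{s6} completes the proofs. Joinings with small fibres are handled there by renormalization, as in \cite{R86,LW}.

\section{Preliminaries}\label{s2}
Implied constants in $\ll$ and $O(\cdot)$ may depend on the data listed in the introduction. We write $\avg$ for a normalized integral. We often use that a quadratic polynomial $q$ on an interval $I$ satisfies
\begin{equation}\label{remez}
|\{s\in I:|q(s)|\le\eps\textstyle\sup_I|q|\}|\ll\sqrt\eps\,|I|.
\end{equation}

\subsection{$\mathfrak{sl}_2$-weight decomposition}
Let $H=SL_2(\R)$ and
\[u^t=\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad a_L=\begin{bmatrix}L^{1/2}&0\\0&L^{-1/2}\end{bmatrix},\qquad\bar u^r=\begin{bmatrix}1&0\\r&1\end{bmatrix}.\]
By the Jacobson--Morozov theorem, $H$ maps to $G$ and to $G_Y$ so that $u^t$ gives the two unipotent flows. We keep the same letters for the images.

We have $\mathfrak g=\mathfrak m\oplus\mathfrak h\oplus\mathfrak v$, where $M\cong SO(n-2)$ commutes with $H$. The space $\mathfrak v$ is irreducible under $MH$. We identify it with the polynomials $v(s)=v_0+v_1s+v_2s^2$ with coefficients in $\R^{n-2}$, so that
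\[\Ad(u^t)v=v(\cdot+t),\qquad\Ad(a_L)v=L\,v(\cdot/L).\]
The elements $u^\alpha\exp w$, with $w$ a constant polynomial, form the horospherical group $N\cong\R^{n-1}$. Its Euclidean norm is denoted by $\|\cdot\|$. We have $C=MN$, and $C$ acts freely on a conull subset of $X$.

Fix a Riemannian metric on $G$ which is right invariant and left $M$-invariant. Put $|g|=d(g,e)$, $|g|_L=|a_L^{-1}ga_L|$ and $B(\delta)=\{|g|<\delta\}$. For a small fixed $\delta_0$, each $g\in B(\delta_0)$ has unique small coordinates
\begin{equation}\label{coord}
g=m\,h\exp v,\qquad m\in M,\quad h=u^\alpha a_{e^\beta}\bar u^r,\quad v\in\mathfrak v.
\end{equation}
For $h=(h_{ij})\in H$ put $\phi_h(s)=(h_{12}+sh_{22})/(h_{11}+sh_{21})$. Then $u^shu^{-\phi_h(s)}$ is lower triangular, with first column $(h_{11}+sh_{21},h_{21})$. If $|h|_L\le\delta$ is small, $L\ge1$ and $|s|\ll L$, then
\begin{equation}\label{mob}
|u^shu^{-\phi_h(s)}|\ll\delta,\quad|\phi_h(0)|\ll\delta L,\quad|\phi_h'(s)-1|\ll\delta,\quad|\phi_h''(s)|\ll\delta/L.
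\end{equation}

\subsection{Spectral estimates}
Put $\chi_\delta f(x)=\avg_{|r|\le\delta}f(\bar u^rx)$ and $A_Wf(x)=\avg_{0\le s\le W}f(u^sx)$. Operator norms are taken on $L^2_0$.

\begin{lem}\label{spec}
There is $c\in(0,1)$ such that
\[\|\chi_\delta\,g\,\chi_\delta\|\ll(\delta\|g\|)^{-c}\quad(g\in N),\qquad\|A_W\chi_\delta\|^2\ll(\delta W)^{-c}.\]
The second bound also holds on $Y$.
\end{lem}
\begin{proof}
The representations of $G$ on $L^2_0(X)$ and of $H$ on $L^2_0(Y)$ are strongly $L^p$ for some $p<\infty$ \cite{KM,KS}. By spectral transfer \cite{Ne}, the norm of a probability measure in such a representation is at most a fixed positive power of its norm in the regular representation. By Herz's majorization principle, the latter is at most its norm in the quasi-regular representation on the boundary $\R^{n-1}\cup\{\infty\}$ (the circle, for $H$).

There we use the argument of Powers \cite{Po}. The translation $g$ maps the complement of $D=\{\|\xi\|\ge\|g\|/2\}$ into $D$. Hence $\|\chi_\delta g\chi_\delta\|\le2\|1_D\chi_\delta\|$. Each boundary point is moved into $D$ by a proportion $O(1/(\delta\|g\|))$ of the $\bar u^r$ with $|r|\le\delta$, so $\|1_D\chi_\delta\|^2\ll1/(\delta\|g\|)$. This gives the first bound. For the second, expand $\chi_\delta A_W^*A_W\chi_\delta$.
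\end{proof}

The next lemma is a form of the $SL_2(\R)$ ergodic theorem of \cite{LW}.

\begin{lem}\label{LW}
Let $m_Y(K)>0$, $\delta>0$ and $L_j=e^{\delta j}$. For a.e.\ $y$ and all large $j$, there is $h\in H$ with $|h|\ll\delta$ and $a_{L_j}hy\in K$.
\end{lem}
\begin{proof}
Put $T_j=A_{\delta L_j}\chi_{\delta/L_j}$. The operators $\chi$ commute, so Lemma \ref{spec} gives $\|T_iT_j^*\|\ll_\delta e^{-c\delta|i-j|/2}$. By Schur's test, $\sum_j\|T_jf\|^2<\infty$ for $f=1_K-m_Y(K)$. Hence $T_jf(a_{L_j}y)\to0$ almost everywhere.
\end{proof}

\subsection{Time-changes}
We abbreviate $x_t=\tilde u^tx=u^{s(x,t)}x$, where $t=\int_0^{s(x,t)}\tau(u^rx)\,dr$. Since $\|\tau-\chi_\delta\tau\|_\infty\ll\delta^\theta$, Lemma \ref{spec} shows that $\|A_W\tau-1\|_2$ decays polynomially. The set where the injectivity radius is less than $r$ has polynomially small measure. By the Borel--Cantelli lemma (cf.\ \cite[Lemma 3.1]{R86}) there is $\eta\in(0,1/100)$ such that $m_X(X_R)\to1$ as $R\to\infty$, where $X_R$ is the set of $x$ satisfying
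\[|s(x,t)-t|\le R+|t|^{1-10\eta}\quad(t\in\R),\qquad\operatorname{inj}(a_L^{-1}x)\ge R^{-1}(1+\log L)^{-R}\quad(L\ge1).\]
We define $Y_R$ by the first condition only, and take $\eta$ so small that $m_Y(Y_R)\to1$ as well.

\begin{lem}\label{graph}
Consider an ergodic joining of $\tilde u^t$ with a flow on a space $W$. Let $\pi:W\to X$ map orbits into $U$-orbits, and suppose that $x\in C\pi(w)$ with positive probability. Then $x=\tilde u^{F(w)}c\,\pi(w)$ almost surely, for some $c\in C$ and some measurable $F$.
\end{lem}
\begin{proof}
The event is invariant. So is the class in $C/U$ of the element carrying $\pi(w)$ to $x$. Thus $x=\tilde u^\beta c\,\pi(w)$ with $c$ fixed. The increments of $\beta$ along the flow depend only on $w$. Hence the difference between $\beta$ and the lower median of its conditional law given $w$ is invariant, and therefore constant.
\end{proof}

\subsection{Extensions and standard flows}
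We identify factors with invariant $\sigma$-algebras. For an extension $\Omega\to B$ of ergodic flows, let $\Dis(\Omega/B)$ be the largest intermediate factor built from $B$ by isometric extensions and inverse limits. The flow $\Omega$ is relatively weakly mixing over it \cite{Fu,Zi}. Relative weak mixing is preserved by base change. Therefore, if $\Omega_1,\Omega_2$ are ergodic extensions of $B$ and $D=\Dis(\Omega_2/B)$, then in almost every ergodic component $\Omega$ of $\Omega_1\times_B\Omega_2$,
\begin{equation}\label{FZ}
\Dis(\Omega/\Omega_1)\subset\Omega_1\vee D,\qquad\Omega_1\text{ and }\Omega_2\text{ are independent over }D.
\end{equation}

Standard flows are closed under factors, inverse limits and ergodic finite extensions \cite{Ka,ORW}. For $n\ge3$ the flow $u^t$, and hence $\tilde u^t$, is not standard \cite{KVW}.

For a Lipschitz map $\sigma:\R\to\R$ put $\|\sigma\|_L=|\sigma(0)|/L+\|\sigma'-1\|_\infty$. The next lemma says that it is enough to match a fixed proportion of the time, an idea that goes back to \cite{R78}.

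\begin{lem}\label{partial}
Let $Z$ be an ergodic flow and $p>0$. Suppose that for every finite partition $\cP$ and every $\eps>0$ there are arbitrarily large $L$ with
\[\iint\sup_{\|\sigma\|_L\le\eps}\frac1L\bigl|\{t\in[0,L]:\cP(z_t)=\cP(z'_{\sigma(t)})\}\bigr|\,dz\,dz'\ge p.\]
Then $Z$ is standard.
\end{lem}
\begin{proof}
Realize $Z$ as a continuous flow on a compact metric space, and fix $\delta>0$. Let $M_L(z,z')$ be the supremum of $\sum|I_i|/L$ over disjoint closed intervals $I_1<I_2<\cdots$ in $[0,L]$ with translates $I_1+t_1<I_2+t_2<\cdots$ in $[0,L]$ such that $d(z_t,z'_{t+t_i})<\delta$ for $t\in I_i$. By superadditivity $\iint M_L$ has a limit $q$. By the Feldman--Katok criterion \cite{Fe,Ka,R81}, it suffices to show that $q=1$ for every $\delta$.

Let $\|\sigma\|_L\le\eps$. Concatenate matchings of blocks of length $L'$ that start along a progression of step $(1+2\eps)L'$, and average over the progression. This gives
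\begin{equation}\label{concat}
M_L(z,z')\ge\avg_{0\le t\le L}M_{L'}(z_t,z'_{\sigma(t)})-O(\eps+L'/L).
\end{equation}
Given $\gamma>0$, choose $L_1$ and, by lower semicontinuity, a continuous $\varphi\le M_{L_1}$ with $\iint\varphi>q-\gamma$. Apply \eqref{concat} at the scales $L_1<L'$ with $\sigma(t)=t+s$, and average over $0\le s\le\sqrt{L'}$. The ergodic theorem, used first in $z'$ and then in $z$, gives for large $L'$
\[M_{L'}(z,z')\ge q-\zeta(z)-\zeta(z'),\qquad\zeta\ge0,\quad\textstyle\int\zeta<2\gamma.\]
Now take $\cP$ so fine that $M_{L'}=1$ for two points of the same atom, and take $\eps<\gamma$. Then \eqref{concat} and the hypothesis give $q\ge q+(1-q)p-O(\gamma)$. Hence $q=1$.
\end{proof}

\section{Shearing property I, effective gaps}\label{s3}
\subsection{Close times along two orbits}
For $g\in B(\delta_0)$ with coordinates \eqref{coord}, put
\[\ell(g)=\min\bigl(|\beta|^{-1/(4\eta)},\ |r|^{-1/(1+4\eta)},\ |v_1|^{-1},\ |v_2|^{-1/2}\bigr).\]
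Thus $\ell(g)=\infty$ exactly when $g\in C$. An \textit{$R$-regular matching} of $x,x'\in X$ is a measurable set $A\subset\R$ with a map $\varphi:A\to\R$ such that, for $s,s'\in A$,
\[u^sx\in X_R,\qquad|\varphi(s)-\varphi(s')-(s-s')|\le R(1+|s-s'|^{1-10\eta}).\]

\begin{lem}\label{gap}
Let $(A,\varphi)$ be an $R$-regular matching and $\ell\ge1$. Suppose that for all $s\in A$ we have $u^{\varphi(s)}x'=g_su^sx$, with $g_s\in B(\delta_0)$ and $\ell\le\ell(g_s)<2\ell$. Then $|A\cap I|\ll_R\ell^{-\eta/4}|I|$ for every interval $I$ with $|I|\ge\ell^{1+\eta}$.
\end{lem}
\begin{proof}
We may assume that $\ell$ is large and $|I|=W:=\ell^{1+\eta}$. Split $A$ into $O(\ell^{\eta/8})$ parts, on each of which the $M$-coordinate of $g_s$ varies by at most $\ell^{-\eta/(4n^2)}$. It suffices to bound the measure of one part in $I$ by $O_R(\ell^{-\eta/2}W)$. After a translation, this part contains $0$ and $\varphi(0)=0$. Write $g_0=mh\exp v$.

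For $s$ in this part, the element $\gamma=(g_su^s)^{-1}u^{\varphi(s)}g_0$ fixes $x$. Put $W'=\ell^{1+2\eta}$. After conjugation by $a_{W'}^{-1}$, all coordinates of $g_0$ and $g_s$ other than the $M$-coordinate are $O(\ell^{-\eta})$, and so are $u^s$ and $u^{\varphi(s)}$. Thus $|\gamma|_{W'}\ll\ell^{-\eta/(4n^2)}$. This is less than the injectivity radius at $a_{W'}^{-1}x$, so $\gamma=e$ and
\[g_s=m\,(u^{\varphi(s)}hu^{-s})\exp v(\cdot+s).\]
After the same conjugation all three factors are small, so they are the coordinates of $g_s$. In particular $|v(s)|\ll1$, and the upper right entry of $u^{\varphi(s)}hu^{-s}$ is bounded. Since $\varphi(s)=s+O_R(W^{1-10\eta})$, the latter gives
\[|s(h_{22}-h_{11})-s^2h_{21}|\ll_RW^{1-10\eta}.\]
Now use $\ell(g_0)<2\ell$. If $|v_1|\gg\ell^{-1}$ or $|v_2|\gg\ell^{-2}$, then $\sup_{|s|\le W}|v(s)|\gg\ell^\eta$. Otherwise $|\beta|\gg\ell^{-4\eta}$ or $|r|\gg\ell^{-1-4\eta}$, and the displayed polynomial has supremum $\gg\ell^{-4\eta}W$ on $|s|\le W$. In both cases \eqref{remez} finishes the proof.
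\end{proof}

Let $C_0\subset C$ be compact. Choose a finite set $C_1\subset C$ with $C_0\subset C_1\,(C\cap B(\delta_0/2))$. For dyadic $\ell$, let $E_\ell$ be the set of pairs $(x,x')$ with $x'\in C_1gx$ for some $g\in B(\delta_0)$ satisfying $\ell\le\ell(g)<2\ell$. Define $E_\infty$ in the same way with $\ell(g)=\infty$. There is $\ell_\delta$, tending to $\infty$ as $\delta\to0$, such that
\begin{equation}\label{cover}
\{x'\in C_0B(\delta)x\}\subset E_\infty\cup\bigcup_{\ell\ge\ell_\delta}E_\ell.
\end{equation}
Apply Lemma \ref{gap} to the points $c^{-1}x'$, $c\in C_1$, and sum over $\ell$. For every $R$-regular matching and every interval $I$ we get
\begin{equation}\label{short}
\Bigl|\Bigl\{s\in A\cap I:(u^sx,u^{\varphi(s)}x')\in\bigcup_{\ell_\delta\le\ell\le|I|^{1/(1+\eta)}}E_\ell\Bigr\}\Bigr|\ll_{R,C_0}\ell_\delta^{-\eta/4}|I|.
\end{equation}

\subsection{Stationary pairs of orbits}
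Let $(\Omega,\PP,T_t)$ be a measure-preserving flow. Let $x,x':\Omega\to X$ satisfy $x(T_t\omega)=u^{s(\omega,t)}x(\omega)$ and $x'(T_t\omega)=u^{s'(\omega,t)}x'(\omega)$, where $s$ is increasing and $R$-bi-Lipschitz in $t$. Let $\Omega_R$ be the event that $x\in X_R$ and that $|s-t|,|s'-t|\le R+|t|^{1-10\eta}$ for all $t$. Put
\[\cN=\Omega_R\cap\{x'\in C_0B(\delta)x\}.\]
The main example is a self-joining of $\tilde u^t$. There $\Omega_R\supset X_R\times X_R$.

\begin{prop}\label{basic}
Given $R$, $C_0$ and $p>0$, there is $\delta>0$ such that whenever $\PP(x'\in Cx)=0$:
\begin{enumerate}
\item $\PP(\cN)\le p$;
\item $\PP\bigl(|\{t\in[0,S]:T_t\omega\in\cN\}|\ge pS\bigr)\ll_{R,C_0,p}S^{-\eta/5}$ for all $S\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
Along any orbit, the visits to $\Omega_R$ define a regular matching whose constant depends only on $R$. By Lemma \ref{gap} and stationarity, $\PP(\Omega_R\cap E_\ell)\ll_{R,C_0}\ell^{-\eta/4}$. With \eqref{cover} this gives (1).

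For small $\delta$, the scales $\ell\ll S^{1/(1+\eta)}$ account for at most $pS/2$ of the time, by \eqref{short}. The remaining scales have total probability $O(S^{-\eta/5})$. So (2) follows from Markov's inequality.
\end{proof}

\section{From joinings to factors}\label{s4}
\subsection{Diffuse factors}
Let $\Omega$ be a measure-preserving flow with a factor map $x$ onto $(X,\mu,\tilde u^t)$. A factor $\cY$ of $\Omega$ is \textit{diffuse} if the conditional law of $x$ given $\cY$ almost surely vanishes on every $C$-orbit. Let $\lambda_\cY$ be the law of two copies of $x$ that are conditionally independent given $\cY$. Then $\cY$ is diffuse if and only if $\lambda_\cY(x'\in Cx)=0$.

The conditional mass of the orbit $Cx$ is an invariant function. So if $\Omega$ is ergodic and $\cY$ is not diffuse, then $\cY$ is \textit{discrete}: for some $k$, the conditional law gives mass $1/k$ to each of $k$ orbits. This set of orbits does not change along the flow.

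\begin{lem}\label{perm}
Subfactors and increasing joins of diffuse factors are diffuse. If $\cY$ is diffuse, then so is $\cY\vee\mathcal W$ in each of the following cases:
\begin{enumerate}
\item $\mathcal W$ is independent of $x$ over $\cY$;
\item $\mathcal W$ is the $\sigma$-algebra of invariant sets;
\item $\Omega$ is ergodic and $\mathcal W$ is distal over a subfactor of $\cY$.
\end{enumerate}
In particular $\cY$ is diffuse in almost every ergodic component of $\Omega$.
\end{lem}
\begin{proof}
The statements about subfactors and case (1) are clear. If $\cY_j$ increases to $\cY$, then $\lambda_{\cY_j}\to\lambda_\cY$ weakly. Let $C_0$ be compact and $p>0$. By Proposition \ref{basic}(1) there is $\delta$ such that the open set $\{x'\in C_0B(\delta)x\}$ has $\lambda_{\cY_j}$-measure at most $p$ for all $j$. So $\lambda_\cY(x'\in C_0x)=0$.

Adjoining a finite invariant partition replaces conditional laws by absolutely continuous ones. Passing to the limit gives (2).

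For (3) it suffices to treat an isometric extension $B\times K/K_0$ of a subfactor $B\subset\cY$. Adjoin a copy of the group extension $B\times K$, independently of $\Omega$ over $B$. If $kK_0$ and $k'$ are the two fibre coordinates, then $k'^{-1}kK_0$ is invariant. Now apply (1) and (2).
\end{proof}

\subsection{The cost of becoming discrete}
Fix partitions $\cQ_j$ of $X$ into $e^{O(j)}$ atoms. We require that all atoms but one have diameter at most $e^{-j}$, and that the measure of the remaining atom tends to $0$. We write $H(\cdot\mid\cdot)$ for conditional entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. Put $\eps_0=\eta\theta/40$.

\begin{lem}\label{info}
Let $\Omega$ be ergodic, let $\cY$ be diffuse, and let $y$ be a second factor map from $\Omega$ onto $(X,\mu,\tilde u^t)$. If
\[\liminf_{j\to\infty}\frac1jI(x;\cQ_j(y)\mid\cY)<\eps_0,\]
then $\cY\vee y$ is diffuse.
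\end{lem}
\begin{proof}
Let $w$ denote the point of the factor $\cY$. Suppose that $\cY\vee y$ is discrete, so that $x\in\bigcup_{l\le k}C\psi_l(w,y)$ for measurable maps $\psi_l$. Choose $R$ and a compact $C_0$ so that $x\in X_R\cap\bigcup_lC_0\psi_l(w,y)$ with probability greater than $0.99$. Let $\delta$ and $\cN$ be given by Proposition \ref{basic} for $R$, $C_0C_0^{-1}$ and $p=1/(8k)$.

Choose $\delta'$ with $C_0B(2\delta')C_0^{-1}\subset C_0C_0^{-1}B(\delta)$. Approximating the $\psi_l$ in measure, we find a finite partition $\cP$ of $X$ with null boundaries and maps $\psi'_l$ such that, with probability greater than $0.99$,
\begin{equation}\label{dec}
x\in X_R\cap\bigcup_{l\le k}C_0B(\delta')\psi_l'(w,\cP(y)).
\end{equation}

Put $S=e^{\theta j/4}$, and let $y^*$ be a fixed point of the atom $\cQ_j(y)$. Outside the exceptional atom, the $U$-orbits of $y$ and $y^*$ stay $O(S^2e^{-j})$ apart for time $O(S)$. Their clocks then differ by $O(S(S^2e^{-j})^\theta)=o(1)$. So $\sup_{0\le t\le S}d(y_t,y^*_t)\to0$ in probability. Call a point $x$ \textit{decoded} if \eqref{dec} holds for $(x_t,w_t,y_t^*)$ for at least half of the times $t\in[0,S]$. For large $j$, the point $x$ is decoded with probability at least $0.9$.

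Call two points \textit{close} if the pair spends time at least $pS$ in $\cN$ during $[0,S]$. Among any $4k$ points decoded for the same $(w,y^*)$, two are close. Indeed, on average at least $2k$ of them satisfy \eqref{dec} at time $t$. So on average at least $k$ pairs do so with the same index $l$, and there are fewer than $8k^2$ pairs.

Let $x,x^1,\dots,x^{100k}$ be conditionally independent and identically distributed given $\cY\vee\cQ_j(y)$. Fewer than $4k$ of these points are decoded and close to none of the others. By exchangeability, $x$ is close to some $x^i$ with probability at least $1/2$.

Now resample $x$ given $\cY$ alone. Each pair $(x,x^i)$ then has law $\lambda_\cY$, so the same event has probability $O(S^{-\eta/5})$ by Proposition \ref{basic}(2). The relative entropy of the first joint law with respect to the second equals $I(x;(x^i)_i\mid\cY)$. Hence
\[I(x;\cQ_j(y)\mid\cY)\ge I(x;(x^i)_i\mid\cY)\ge\frac\eta{10}\log S-O(1)=\eps_0j-O(1),\]
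a contradiction.
\end{proof}

\subsection{Construction of the factor}
A factor $\mathcal W$ is \textit{finite over $X$} if $X\vee\mathcal W$ is a finite extension of $X$. A pair $(\Omega,\cY)$ is \textit{admissible} if $\Omega$ is ergodic and $\cY$ is diffuse. An \textit{extension} of it is an admissible pair $(\Omega',\cY')$ with $\Omega'\to\Omega$ and $\cY'\supset\cY$. Let $\cZ(\Omega,\cY)$ be generated by all subfactors of $\cY$ that are finite over $X$. It is an increasing join of countably many such factors.

\begin{prop}\label{factor}
Every admissible pair has an extension $(\Omega,\cY)$ in which $X$ and $\cY$ are independent over $\cZ=\cZ(\Omega,\cY)$.
\end{prop}
\begin{proof}
\textit{Step 1: saturation.} Let $(f_i)$ be dense in the unit ball of $L^2(X)$. Define the energy of a pair to be $\sum2^{-i}\|\E[f_i\mid\cZ]\|^2$. Take successive extensions, the $j$-th having energy within $1/j$ of the supremum over all extensions of the previous one. By Lemma \ref{perm} the inverse limit $(\Omega,\cY)$ is admissible, and no extension of it has larger energy.

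Suppose that for some real $f\in L^2(X)$ the function $f'=f-\E[f\mid\cZ]$ has $\E[f'\mid\cY]\ne0$. We shall construct an extension $(\Omega',\cY')$ and a function $\varphi$ with $\langle\varphi,f'\rangle\neq0$ that is measurable with respect to $\cZ(\Omega',\cY')$. The energy would then increase, a contradiction.

The function $f'$ lives on $\hat X=X\vee\cZ$, which is the inverse limit of finite extensions $X_J$ of $X$. We write $\hat x$ for the point of $\hat X$. If $\hat y\in\hat X$, then $y$ denotes its image in $X$.

\textit{Step 2: an extremal self-joining.} Call an ergodic self-joining $\lambda$ of $\hat X$ \textit{realizable} if some extension $(\Omega',\cY')$ has a $\cY'$-measurable factor map $\hat y$ onto $\hat X$ such that $(\hat x,\hat y)$ has law $\lambda$. Let $\cK$ be the set of $\lambda$ such that $\lambda$ and its flip are realizable and $\int f'\otimes f'\,d\lambda\ne0$.

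The set $\cK$ is not empty. Indeed, adjoin a copy $\hat y$ of $\hat x$ that is independent of $\Omega$ over $\cY$. The law of $(\hat x,\hat y)$ is symmetric, and its ergodic components are almost all realizable by Lemma \ref{perm}. Moreover $\E[f'(\hat x)f'(\hat y)]=\|\E[f'\mid\cY]\|^2>0$.

For $\lambda\in\cK$, let $\Dis(\lambda/X)$ be the distal factor of $\lambda$ over the first copy of $X$, and put
\[H_j(\lambda)=H(\cQ_j(y)\mid\Dis(\lambda/X)),\qquad D=\sup_{\lambda\in\cK}\limsup_jH_j(\lambda)/j<\infty.\]
Fix $\lambda\in\cK$ with $\limsup_jH_j(\lambda)/j>D-\eps_0/2$. Pass to an extension that realizes $\lambda$, and denote it again by $(\Omega,\cY)$. Choose $J$ so large that
\begin{equation}\label{J}
\|f'\|\,\|f'-\E[f'\mid X_J]\|<|\langle f'(\hat y),f'(\hat x)\rangle|.
\end{equation}
In particular $\E[f'(\hat y)\mid X_J]\ne0$.

\textit{Step 3: a Markov chain of samples.} Let $\omega,\omega'$ be two samples of $\lambda$, conditionally independent over the factor $X_J$ of the first coordinate. Let $\hat y,\hat y'$ be their second coordinates. Write $\omega\sim\omega'$ if the time average of $f'(\hat y)f'(\hat y')$ is nonzero. This is a symmetric invariant event. It has positive probability, because $\E[f'(\hat y)f'(\hat y')]=\|\E[f'(\hat y)\mid X_J]\|^2$.

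On this event, almost every ergodic component of the law of $(\hat y,\hat y')$ belongs to $\cK$. To see this, take an extension realizing the flip of $\lambda$, in which the base copy of $\hat X$ plays the role of $\hat y$. The common point of $X_J$ is then measurable with respect to the diffuse factor. So $\hat y'$ can be adjoined by Lemma \ref{perm}(1). The flip is handled by symmetry.

Since $\lambda$ is ergodic, $\PP(\omega\sim\omega'\mid\omega)$ is a constant $d_0>0$. Consider the Markov chain that moves from $\omega$ to a sample $\omega'$ conditioned on $\omega\sim\omega'$. It is reversible and commutes with the flow. Its invariant sets form a factor $X^*\supset X_J$. Each such set has conditional measure $0$ or at least $d_0$ over $X_J$. So $X^*$ is finite over $X$.

Start the chain from $\omega_0\in\Omega$ and let $\omega_1,\omega_2,\dots$ be its successive states. The law $\Omega_q$ of $(\omega_0,\dots,\omega_q)$ is a relative product over $X_J$, conditioned on an invariant event. By the ergodic theorem for Markov chains,
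\begin{equation}\label{phi}
\frac1q\sum_{i=1}^qf'(\hat y_i)\longrightarrow\varphi:=\E[f'(\hat y_0)\mid X^*]\qquad\text{almost surely.}
\end{equation}
Since $X^*\supset X_J$, \eqref{J} gives $\langle\varphi,f'\rangle=\langle f'(\hat y_0),\E[f'\mid X^*]\rangle\ne0$.

\textit{Step 4: the samples stay diffuse.} We show by induction that $\cY_q=\cY\vee\hat y_1\vee\dots\vee\hat y_q$ is diffuse in almost every ergodic component of $\Omega_q$. Work in a typical component of $\Omega_{q+1}$. Let $\lambda'\in\cK$ be the law of $(\hat y_q,\hat y_{q+1})$ in this component. By Lemma \ref{perm}(3), the factor $\cY^+=\cY_q\vee\Dis(\lambda'/y_q)$ is diffuse. We have
\[H(\cQ_j(y_{q+1})\mid\cY^+)\le H_j(\lambda')\le(D+o(1))j.\]
Let $\mathcal D$ be the distal factor of $\omega_{q+1}$ over $X_J$, or equivalently over $X$. By \eqref{FZ}, $\cY^+\vee X\subset\Omega_q\vee\mathcal D$, and
\[H(\cQ_j(y_{q+1})\mid\cY^+\vee X)\ge H(\cQ_j(y_{q+1})\mid\Omega_q\vee\mathcal D)=H_j(\lambda).\]
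Subtracting gives $\liminf_jI(x;\cQ_j(y_{q+1})\mid\cY^+)/j\le\eps_0/2$. So $\cY^+\vee y_{q+1}$ is diffuse by Lemma \ref{info}. Since $\hat y_{q+1}$ is distal over $y_{q+1}$, the factor $\cY_{q+1}$ is diffuse too.

Finally, let $\Omega'$ be a typical ergodic component of the whole chain, and $\cY'=\bigvee_q\cY_q$. This is an extension of $(\Omega,\cY)$. By \eqref{phi}, the factor generated by $\varphi$ lies in $\cY'\cap X^*$, hence in $\cZ(\Omega',\cY')$. This is the contradiction sought in Step 1.
\end{proof}

\section{Shearing property II, diffuse factors}\label{s5}
\begin{prop}\label{std}
Every diffuse factor $Z$ of an ergodic finite extension of $\tilde u^t$ is standard.
\end{prop}
We may assume that the extension is $X\vee Z$. Then the conditional law of $z$ given $x$ is uniform on $k$ points, for some $k$. Throughout this section we suppose that $Z$ is not standard. Put $\kappa=c\eta/200$, with $c$ as in Lemma \ref{spec}.

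\subsection{Comparison of names}
Let $\cP$ be a finite partition of $Z$, and let $\Psi^0(x)\in\R^\cP$ be the conditional distribution of $\cP(z)$ given $x$. If $x$ and $x'$ lie over the same point $z$, then $\langle\Psi^0(x),\Psi^0(x')\rangle\ge k^{-2}$. Given $\gamma>0$, choose a uniformly continuous $\Psi:X\to\R^\cP$ with nonnegative entries, $|\Psi|\le1$ and $\int|\Psi-\Psi^0|\,d\mu<\gamma$. Define
\begin{align*}
S^\eps_L(x,x')&=\sup_{\|\sigma\|_L\le\eps}\ \avg_{0\le t\le L}\langle\Psi(x_t),\Psi(x'_{\sigma(t)})\rangle,\\
\Delta_L(x,x')&=\inf_\sigma\Bigl(\|\sigma\|_L+\avg_{0\le t\le L}|\Psi(x_t)-\Psi(x'_{\sigma(t)})|\Bigr).
\end{align*}
Composing and inverting the maps $\sigma$ shows that $\Delta_L$ is symmetric and satisfies the triangle inequality, up to absolute constants. It also gives, for small $\eps$,
\begin{equation}\label{SD}
S_L^{2\eps}(y,y')\ge S^\eps_L(x,x')-O\bigl((\Delta_L(x,y)+\Delta_L(x',y'))/\eps\bigr).
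\end{equation}

Fix $\delta>0$, small in terms of $\gamma$ and $\Psi$. Call $g$ \textit{$L$-small} if $g=mhg'$ with $m\in M$, $h\in H$, $|m|\ll\delta$, $|h|_L\ll\delta$ and $|g'|_L\ll\delta/L$. (These sets are versions of the Kakutani--Bowen balls of \cite{KVW}.) By \eqref{mob}, the points $u^sgx$ and $u^{\phi_h(s)}x$ are then $O(\delta)$ apart for $|s|\ll L$. As $\tau$ and $\Psi$ are uniformly continuous,
\begin{equation}\label{small}
\Delta_L(x,gx)\le\gamma\qquad\text{for all }x\in X,\ L\ge1\text{ and $L$-small }g.
\end{equation}

\begin{lem}[No long self-overlaps]\label{noover}
We can choose $\cP$ and $\eps$ so that the following holds for all sufficiently small $\gamma$. If $L$ is large and $g\in N$ satisfies $\|g\|\ge L^{1+\kappa}/2$, then
\begin{equation}\label{NO}
\int S_L^\eps(x,gx)\,dm_X(x)<\frac1{2k^2}.
\end{equation}
\end{lem}
\begin{proof}
Suppose that \eqref{NO} fails for arbitrarily large $L$. For a probability measure $\omega$ on $G$, put $s_\eps(\omega)=\iint S_L^\eps(x,gx)\,dm_X\,d\omega(g)$. Let $\omega_0$ be the law of $\bar u^rg\bar u^{r'}$, with $r,r'$ independent and uniform in $[-\delta/L,\delta/L]$. By \eqref{SD} and \eqref{small}, $s_{2\eps}(\omega_0)\ge1/(4k^2)$ if $\gamma$ is small in terms of $\eps$. By Lemma \ref{spec}, $\|\omega_0\|\ll(\delta L^\kappa)^{-c}$.

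We claim that, for every $\omega$,
\begin{equation}\label{square}
s_{3\eps}(\omega*\check\omega)\ge s_\eps(\omega)^2-O(\eps).
\end{equation}
Fix $x$. For each $g$ choose an optimal $\sigma_g$ for $(x,gx)$, and put $\bar\Psi(t)=\int\Psi((gx)_{\sigma_g(t)})\,d\omega(g)$. Compare $g'x$ with $gx$ by means of $\sigma_g\circ\sigma_{g'}^{-1}$, and average over $g,g'$. The result is $\avg|\bar\Psi(t)|^2-O(\eps)$, which is at least $(\avg\langle\Psi(x_t),\bar\Psi(t)\rangle)^2-O(\eps)$. Integrating over $x$ gives \eqref{square}.

Put $\omega_{i+1}=\omega_i*\check\omega_i$, and fix $q$ with $c\kappa2^q>2\dim G$. Let $x$, $g$, $g_1$, $g_2$ be independent, with $x\sim m_X$, $g\sim\omega_q$, and $g_1,g_2$ uniform in $B(\delta/L^2)$. The density of $(g_1x,g_2gx)$ at $(y,y')$ is a matrix coefficient of $\omega_q$ between the normalized indicator functions of two balls of radius $\delta/L^2$. On compact sets it is $1+O_\delta(L^{2\dim G}\|\omega_q\|)=1+o(1)$. Since $g_1,g_2$ are $L$-small, we obtain
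\[\iint S_L^{O(\eps)}\,dm_X\,dm_X\ge(4k^2)^{-2^q}-O(\eps+\gamma/\eps)-o(1).\]
Replacing $m_X$ by $\mu$ costs a constant factor, and replacing $\Psi$ by $\Psi^0$ costs $O(\gamma)$. Also, $\langle\Psi^0(x_t),\Psi^0(x'_{\sigma(t)})\rangle$ is the conditional probability, given $x,x'$, that $\cP(z_t)=\cP(z'_{\sigma(t)})$. So if the lemma were false, the hypothesis of Lemma \ref{partial} would hold with some $p>0$ independent of $\cP$ and $\eps$. Then $Z$ would be standard.
\end{proof}

From now on $\cP$ and $\eps$ are fixed, and implied constants may depend on $k$ and $\eps$. We fix a sufficiently small $\gamma$, and then $\Psi$ and $\delta$. Next we choose $R$ and $K_0\subset X_R$ with $\mu(K_0)>1-\gamma$ such that
\begin{equation}\label{K0}
\avg_{0\le t\le L}|\Psi-\Psi^0|(x_t)\le\gamma\qquad(x\in K_0,\ L\ge R).
\end{equation}

\subsection{Nearby points in one fibre}\label{pairs}
Let $b\ge1$. Suppose that countably many bounded functions on $X\vee Z$ are given. By Egorov's theorem, their Birkhoff averages all converge uniformly on a set of positive measure over $K_0$. Since $Z$ is diffuse, this set contains pairs $(x,z)$, $(x',z)$ with $x'=g^*x$, where $g^*\notin C$ is arbitrarily close to $e$.

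Write $g^*=mh\exp v$ as in \eqref{coord}. Let $T$ be the largest number such that
\[|\beta|\le T^{-4\eta},\qquad|r|\le T^{-1-4\eta},\qquad|v_1|\le b/T,\qquad|v_2|\le b/T^2.\]
Then $T<\infty$, and $T\to\infty$ as $g^*\to e$. All statements below are for $g^*$ close enough to $e$, the other parameters being fixed. For $0\le t\le2T$ put $s'=s(x',t)$ and $\phi=\phi_h(s')$. Then $x'_t=e(t)n(t)x_t$, where
\begin{gather*}
n(t)=u^{\alpha(t)}\exp w(t),\qquad\alpha(t)=\phi-s(x,t),\qquad w(t)=v(\phi),\\
e(t)=m\cdot(u^{s'}hu^{-\phi})\cdot\bigl(\exp v(\cdot+\phi)\exp(-w(t))\bigr).
\end{gather*}
We record four properties.
\begin{enumerate}[(a)]
\item $e(t)\to e$ uniformly as $g^*\to e$, and $e(t)$ is $L$-small for $1\le L\le T^{1-\eta}$.
\item $|w(t)|\ll b$ and $\|n(t)\|\ll T^{1-4\eta}$.
\item If $x_t,x'_t\in K_0$ and $0\le t'-t\ll W$, then $|w(t')-w(t)|\ll bW/T$ and $|\alpha(t')-\alpha(t)|\ll T^{-4\eta}W+R+W^{1-10\eta}$.
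\item For all $t\in[0,T]$ outside a proportion $O(\gamma)$, we have $|w(t)|\ge\gamma^2b$ or $|\alpha(t)|\ge\gamma^2T^{1-4\eta}$.
\end{enumerate}
Indeed, the last factor of $e(t)$ has norm $O_b(1/T)$ for $|\cdot|_L$, and $\phi_h'=1+O(T^{-4\eta})$. Also $\alpha(t)=\phi_h(s')-s'+O(T^{1-10\eta})$. These facts give (a)--(c). One of the four inequalities defining $T$ is an equality, so (d) follows from \eqref{remez}, applied to $v$ or to the numerator of $\phi_h(s)-s$.

Let $[w(t)]$ be a nearest point of $\delta\mathbf Z^{n-2}$ to $w(t)$. It takes finitely many values, on a number of intervals that is bounded as $T\to\infty$. Hence, for any bounded functions $f_w$ chosen before the pair,
\begin{equation}\label{equi}
\avg_{0\le t\le T}f_{[w(t)]}(x_t)=\avg_{0\le t\le T}\int f_{[w(t)]}\,d\mu+o(1).
\end{equation}

\subsection{The displacement is bounded}
Let $\Lambda$ be very large, and put
\[L_i=\Lambda^{(1+\kappa)^i},\qquad b_j=\delta\Lambda^{j\eta/8},\qquad J=\lceil16/\eta\rceil.\]
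Then $b_J\ge\delta\Lambda^2$ and $L_{2J+2}\le\Lambda^{3/2}$. Fix $i_*\ge2J+2$, depending only on $\eta$ and $\kappa$, with $L_{i_*}\ge\Lambda^{10/\eta}$. For $0\le j\le J$ consider the statement
\begin{equation}\tag{$N_j$}
\int\Delta_L(x,gx)\,dm_X\ll\gamma\quad\text{whenever }L=L_i,\ \ 2j\le i\le i_*,\ \ |g|_L\le b_j/L.
\end{equation}
By \eqref{small}, $(N_0)$ holds.

\begin{lem}\label{tight}
Assume $(N_j)$, and put $b=\Lambda^{\eta/4}b_j$. The pairs of Section \ref{pairs} can be chosen so that, for all $t\in[0,T]$ outside a proportion $O(\gamma)$,
\[\|n(t)\|<L_{2j+1}\qquad\text{and}\qquad|w(t)|\ge\gamma^2b.\]
\end{lem}
\begin{proof}
Let $i\ge2j$, $L=L_i$ and $W=L^{1+\eta}$. Consider the elements $g=u^\alpha\exp w$ such that
\begin{equation}\label{net}
\alpha\in\delta L\mathbf Z,\qquad w\in\delta\mathbf Z^{n-2},\qquad|w|\ll b,\qquad L_{i+1}/2\le\|g\|\le2L_{i+2}.
\end{equation}
Note that $L_{i+2}\le L^{1+3\kappa}$. Put $k_r=\exp(-w)\bar u^r\exp(w)$ for $|r|\le L^{-1-\eta/2}$, and define
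\[f_\eps(x)=S_L^\eps(x,gx),\qquad\chi f(x)=\avg_rf(k_rx),\qquad D_{i,w}(x)=\avg_r\Delta_L(x,k_rx).\]
We have $gk_r=(u^\alpha\bar u^ru^{-\alpha})g$, and the first factor is $L$-small. So \eqref{SD} and \eqref{small} give
\begin{equation}\label{smooth}
\chi f_\eps\ge f_{\eps/2}-O(\gamma+D_{i,w}).
\end{equation}
Moreover
\[|\bar u^{-r}k_r|_L\ll L^{-\eta/2}\frac{|w|}L\Bigl(1+\frac{|w|}L\Bigr)\ll\frac{bL^{-\eta/3}}L.\]
For $i\le i_*$ this is less than $b_j/L$, so $\int D_{i,w}\,dm_X\ll\gamma$ by $(N_j)$. For $i>i_*$ it is less than $\delta/L$, because $b\le\Lambda^3$. In that case $D_{i,w}\ll\gamma$ everywhere.

Let $c_1>0$ be a small constant depending only on $k$ and $\eps$. For fixed $w$, let $\mathcal B(w)$ be the union, over all $i$ and $\alpha$ allowed by \eqref{net}, of the sets
\[\{A_WD_{i,w}\ge c_1\}\qquad\text{and}\qquad\{A_W\chi f_\eps\ge3/(4k^2)\}.\]
The sets of the first kind are empty for $i>i_*$, and have total measure $O(\gamma)$. Since $\exp w$ commutes with $U$, Lemma \ref{spec} gives $\|A_W\chi\|^2\ll L^{-c\eta/2}$. By \eqref{NO} and Chebyshev's inequality, the sets of the second kind have total measure
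\[\ll\sum_i\delta^{-1}L_i^{3\kappa-c\eta/2}\le\gamma.\]
So $\mu(\mathcal B(w))\ll\gamma$. Choose the pair after these sets. By \eqref{equi}, for all $t\in[0,T]$ outside a proportion $O(\gamma)$ we have $x_t,x'_t\in K_0$ and $x_t\notin\mathcal B([w(t)])$.

Fix such a $t$, and suppose that $L_{i+1}\le\|n(t)\|<L_{i+2}$ for some $i\ge2j$. Let $g$ be the element of the form \eqref{net} obtained by rounding $n(t)$, with $w=[w(t)]$. By (b), $L\ll T^{1-4\eta}$. By (c), for $0\le t'-t\ll W$ we have
\[|\alpha(t')-\alpha(t)|\ll R+L^{1-3\eta},\qquad|w(t')-w(t)|=o(1).\]
So $n(t')g^{-1}$ is $L$-small. With (a), this gives $\Delta_L(x'_{t'},gx_{t'})\ll\gamma$. Hence, by \eqref{SD},
\[f_{\eps/2}(x_{t'})\ge\avg_{0\le s\le L}\langle\Psi(x_{t'+s}),\Psi(x'_{t'+s})\rangle-O(\gamma).\]
The two orbits lie over the same orbit of $Z$. Averaging over $t'$ and using \eqref{K0}, we get $A_Wf_{\eps/2}(x_t)\ge k^{-2}-O(\gamma)$. Then \eqref{smooth} gives
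\[A_W\chi f_\eps(x_t)\ge k^{-2}-O(\gamma+c_1).\]
This contradicts $x_t\notin\mathcal B(w)$. Thus $\|n(t)\|<L_{2j+1}$. Since $T\to\infty$, the second assertion now follows from (d).
\end{proof}

\subsection{Proof of Proposition \ref{std}}
We need one fact about the group $G$.

\begin{lem}\label{ball}
There is $q=q(n)$ such that for each $\delta>0$ there is $\delta'>0$ with the following property. If $w\in\R^{n-2}$ and $0<|w|\le\delta'$, then every element of $B(\delta'|w|)$ is a product of at most $q$ elements of $\{\exp(\pm w)\}\cup((M\cup H)\cap B(\delta))$.
\end{lem}
\begin{proof}
Put $w_0=w/|w|$. Since $\mathfrak v$ is irreducible, there are small $k_i\in MH$ and $\xi_i\in\mathfrak m\oplus\mathfrak h$ such that the vectors $\Ad(k_i)[\xi_i,w_0]$ form a basis of $\mathfrak v$. Consider the map
\[(\xi,(s_i))\longmapsto\frac1{|w|}\log\Bigl(\exp(|w|\xi)\prod_ik_i\,[\exp s_i\xi_i,\exp w]\,k_i^{-1}\Bigr),\qquad\xi\in\mathfrak m\oplus\mathfrak h.\]
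It fixes $0$. As $|w|\to0$ it converges in $C^1$ to a map with invertible derivative at $0$. The inverse function theorem applies, uniformly in $w_0$ by compactness.
\end{proof}

\textit{The case $k=1$.} Now $\Psi^0(x_t)=\Psi^0(x'_t)$ for our pairs. Assume $(N_j)$, and let $L=L_i$ with $2j+2\le i\le i_*$. For all $t\in[0,T]$ outside a proportion $O(\gamma)$, Lemma \ref{tight} shows that $u^{\alpha(t)}$ is $L$-small, and \eqref{K0} shows that $\Delta_L(x_t,x_t')\ll\gamma$. For these $t$ we get $\Delta_L(x_t,\exp([w(t)])x_t)\ll\gamma$. Apply \eqref{equi} to the functions $f_w(x)=\max_i\Delta_{L_i}(x,\exp(w)x)$. We find $w$ such that
\begin{equation}\label{w}
\gamma^2b/2\le|w|\le2L_{2j+1},\qquad\int\Delta_{L_i}(x,\exp(w)x)\,dm_X\ll\gamma\quad(2j+2\le i\le i_*).
\end{equation}
Apply Lemma \ref{ball} to $w/L$ and conjugate by $a_L$. Every $g$ with $|g|_L\le\delta'|w|/L$ is a product of at most $q$ elements, each of which is $L$-small or equal to $\exp(\pm w)$. By the triangle inequality and the invariance of $m_X$, we get $\int\Delta_L(x,gx)\,dm_X\ll\gamma$. For large $\Lambda$ we have $\delta'|w|\ge b_{j+1}$. So $(N_{j+1})$ holds.

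The number $J$ of steps is independent of $\gamma$ and $\Lambda$, so the implied constants stay bounded. For $j=J$, the first part of \eqref{w} contradicts $b\ge\delta\Lambda^2$ and $L_{2J+1}\le\Lambda^{3/2}$. This proves the proposition when $k=1$.

\textit{The general case.} Apply Lemma \ref{tight} with $j=0$, and let $g^*\to e$. Take a weak limit of the empirical measures of $(x_t,x'_t,z_t)$ on $[0,T]$, in a compact model of $Z$. It is a joining in which both $(x,z)$ and $(x',z)$ have the law of $X\vee Z$. By (a), with probability at least $1/2$ it has $x'\in N_0x$, where $N_0$ is a compact subset of $N\setminus U$.

Pass to an ergodic component that charges this event. By Lemma \ref{graph}, applied in both directions, $x'=Sx$ for an invertible $\mu$-preserving map $S$. Moreover $Sx\in Uc_0x$ for a fixed $c_0\in N\setminus U$. Since $x$ and $x'$ determine each other, the map
\[V:x\longmapsto(\text{conditional law of $z$ given $x$})\]
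satisfies $V\circ S=V$.

The factor $V$ of $X$ is diffuse. Otherwise we could write $x=c(x)\psi(x)$, where $c(x)\in C$ and the base point $\psi(x)$ depends only on $V(x)$ and on the orbit $Cx$. Then $c(S^ix)\in Uc_0^ic(x)$ would tend to infinity in $C$, although its law does not depend on $i$.

By the case $k=1$, the factor $V$ is standard. But $V\vee Z$ is a $k$-point extension of $V$. So $Z$ is standard, contrary to our assumption. \qed

\section{Applications}\label{s6}
\subsection{Joinings with an arbitrary flow}
\begin{proof}[Proof of Theorem \ref{B}]
If the second flow is discrete as a factor of $\rho$, the first alternative holds. Otherwise it is diffuse. By Proposition \ref{factor}, $\rho$ factors through an increasing join $Z$ of diffuse factors that are finite over $X$. Each of them is standard by Proposition \ref{std}. Hence $Z$ is standard.
\end{proof}

\subsection{Joinings of two time-changes}
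\begin{prop}\label{alg}
Let $\rho$ be an ergodic joining of $\tilde u^t$ and $\tilde u_Y^t$ whose fibres $\rho_y$ are carried by finitely many $C$-orbits. Then $\rho$ is algebraic.
\end{prop}

Let the orbits be $C\psi_1(y),\dots,C\psi_k(y)$. Choose $R$, a compact $C_0\subset C$, and a compact $K_1\subset Y_R$ on which the $\psi_l$ are continuous, so that the set
\[\mathcal G=\Bigl\{(x,y):y\in K_1,\ x\in X_R\cap\bigcup_lC_0\psi_l(y)\Bigr\}\]
has $\rho$-measure very close to $1$. Parametrize the orbit of $(x,y)$ as $(u^{\vartheta(s)}x,u^sy)$, and call $s$ \textit{good} if this point lies in $\mathcal G$. By the ergodic theorem there are $R'$, a set $K\subset Y_{R'}$ of positive measure, and measurable choices $\xi_l(y)\in C\psi_l(y)\cap X_{R'}$ for $y\in K$, with the following property. For all $S\ge R'$, the good times of $(\xi_l(y),y)$ fill at least a proportion $1-1/(20k)$ of $[0,S]$.

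For $a_Ly\in K$ put
\[\Theta_L(y)=\bigcup_{l\le k}Ma_L^{-1}\xi_l(a_Ly).\]

\begin{lem}\label{equiv}
There is $\delta>0$ such that the following holds for large $L$. If $h\in H$, $|h|\le\delta$, and $a_Ly,a_Lhy\in K$, then the Hausdorff distance between $\Theta_L(hy)$ and $h\Theta_L(y)$ is $O(L^{-\eta})$.
\end{lem}
\begin{proof}
Conjugating by $a_L$, we consider $y,hy\in K$ with $|h|_L\le\delta$. Let $x=\xi_l(y)$ and $x'_i=\xi_i(hy)$, with parametrizations $\vartheta$ and $\vartheta_i$. For at least half of the times $s\in[0,L]$, the time $\phi_h(s)$ is good for $(x,y)$, and $s$ is good for every $(x_i',hy)$.

For such $s$, the points $u^{\phi_h(s)}y$ and $u^shy$ of $K_1$ are $O(\delta)$ apart. The $k$ points $u^{\vartheta_i(s)}x'_i$ lie in distinct $C$-orbits, so each of the $k$ sets $C_0\psi_{l'}(u^shy)$ contains one of them. Using \eqref{mob}, we find an index $i$ such that $x''=h^{-1}x'_i$ satisfies
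\[u^{\phi_h(\vartheta_i(s))}x''\in C_0C_0^{-1}B(\delta')\,u^{\vartheta(\phi_h(s))}x\]
for a set of $s$ of measure at least $L/(2k)$. Here $\delta'\to0$ as $\delta\to0$.

Each of the two exponents differs from $\phi_h(s)$ by $O(L^{1-10\eta})$. Between two times $s,s'$ of our set, this difference changes by $O(1+|s-s'|^{1-10\eta})$. For the left exponent this uses $\phi_h''\ll1/L$. So we have a regular matching of $x,x''$, with a constant independent of $\delta$.

By \eqref{cover} and \eqref{short}, if $\delta$ is small, one of the matched pairs lies in $E_\ell$ with $L^{1/(1+\eta)}\ll\ell\le\infty$. Thus $x''=u^{-t'}cgu^tx$, where $c$ lies in a fixed finite subset of $C$, $\ell(g)\gg L^{1/(1+\eta)}$, $|t|\ll L$ and $|t-t'|\ll L^{1-10\eta}$. The element $a_L^{-1}u^{-t'}cgu^ta_L$ is then within $O(L^{-\eta})$ of $M$. This gives one of the two inclusions, and the other follows by symmetry.
\end{proof}

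\begin{proof}[Proof of Proposition \ref{alg}]
Let $\delta_1$ be much smaller than $\delta$, and put $L_j=e^{\delta_1j}$. By Lemma \ref{LW}, for a.e.\ $y$ and all large $j$ there is $h_j$ with $|h_j|\ll\delta_1$ and $a_{L_j}h_jy\in K$. We have $\Theta_{LL'}(y)=a_{L'}^{-1}\Theta_L(a_{L'}y)$. So Lemma \ref{equiv} shows that $h_j^{-1}\Theta_{L_j}(h_jy)$ is a Cauchy sequence, with steps $O(L_j^{-\eta})$. It also shows that the limit $\Theta(y)$ does not depend on the choice of the $h_j$. Thus $\Theta(y)$ is a union of at most $k$ orbits of $M$, and $\Theta(hy)=h\Theta(y)$ almost everywhere.

Put $\rho_L=(a_L^{-1}\times a_L^{-1})_*\rho$, and let $\rho_\infty$ be a weak limit of a subsequence of the $\rho_{L_j}$. By mixing, its marginals are $m_X$ and $m_Y$. Since $s(x,Lt)/L\to t$, and likewise on $Y$, it is invariant under $u^t\times u^t_Y$.

If $y\in K$ and $x\in C\xi_l(y)$, then the distance from $a_L^{-1}x$ to $\Theta_L(a_L^{-1}y)$ tends to $0$. We may take $h_j=e$ at the point $a_{L_j}^{-1}y$. Hence the distance from $a_{L_j}^{-1}x$ to $\Theta(a_{L_j}^{-1}y)$ tends to $0$ in probability on $\{y\in K\}$. By Lusin's theorem,
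\[\rho_\infty\{x\in\Theta(y)\}\ge\nu(K)>0.\]

Modulo $M$, the invariant set $\{x\in\Theta(y)\}$ is at most $k$-to-one over $Y$, so it carries at most $k$ ergodic components. Hence $\rho_\infty$ has an ergodic component $\lambda\ne m_X\times m_Y$ with $\rho_\infty((M\times\{e\})\operatorname{supp}\lambda)>0$. By Ratner's joinings theorem \cite{R90}, $\lambda$ is the image of $m_W$ under $(\pi,p)$, for some $W,\pi,p$ as in Definition \ref{def}(2).

Lift $\rho$ to $X\times W$, uniformly on the fibres of $p$. There is $p_0>0$ such that, for every $\delta'>0$ and all large $L$ in our subsequence,
\[\pi(a_L^{-1}w)\in MB(\delta')\,a_L^{-1}x\qquad\text{with probability at least }p_0.\]
Apply Proposition \ref{basic}(1) to the maps $a_L^{-1}x$ and $\pi(a_L^{-1}w)$, with the flow run at speed $L$. This rescaling preserves the bounds on the clocks, and $a_L$ preserves $m_X$. So the probability of $\Omega_R$ tends to $1$ as $R\to\infty$, uniformly in $L$. We conclude that for some $L$, we have $\pi(a_L^{-1}w)\in Ca_L^{-1}x$ with positive probability.

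Since $a_L$ normalizes $C$ and $\Phi(a_L)a_L^{-1}\in C$, this means that $x\in C\pi(w)$ with positive probability. Take an ergodic component of the lift that charges this event. It projects onto $\rho$. By Lemma \ref{graph} it satisfies $x=\tilde u^{F(w)}c\,\pi(w)$. Absorb $c$ into $\pi$ by conjugating $\Phi$. Invariance under the flow is then exactly \eqref{coh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{cor}]
By Theorem \ref{B} and Proposition \ref{alg}, one of the two alternatives holds. Suppose that an algebraic joining factors through a standard flow $Z$. The conditional law of $x$ given $y$ is finitely supported, and it is an average of the conditional laws given $z$. So the latter are finitely supported too. Then $X\vee Z$ is a finite extension of $Z$, and $\tilde u^t$ is standard. This contradicts \cite{KVW}.

Under the hypothesis of Corollary \ref{cor}, the flow $Z$ of Theorem \ref{B} is independent of $X$. So the second alternative gives the product joining.
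\end{proof}

\subsection{Existence of standard factors}
We start from a discontinuous time-change that has an eigenfunction, and smooth it within its cohomology class, in the spirit of \cite{OS}.

\begin{proof}[Proof of Proposition \ref{ex}]
Choose finitely many small discs transverse to the flow, each with a coordinate $\xi\in\R^d$, $|\xi|\le1$. We require that the flow boxes of length $1$ over them be embedded, and that the sets $\{u^t\xi:|\xi|<1/4,\ 1/3<t<2/3\}$ cover $X$. Let $\varrho\ge0$ be smooth, supported in $(0,1)$, of integral $1$, and positive on $[1/3,2/3]$. For a function $f$ on the discs, let $\Sigma f(x)$ be the sum of $f(\xi)\varrho(t)$ over all representations $x=u^t\xi$ with $0\le t<1$.

Put $L_j=2^j$. On each disc let $D=\{|\xi|<1/2+F(\xi)\}$, where
\[F(\xi)=\sum_{j\ge j_0}\ \sum_{z\in\mathbf Z^d}\eps_{j,z}L_j^{-4}\varphi(L_j^2\xi-z).\]
Here $\varphi$ is a bump function which is at least $1$ on the unit cube, and the $\eps_{j,z}$ are independent and uniform in $[-1,1]$. For large $j_0$ the function $F$ has small Lipschitz norm. So $E_j=\{\bigl||\xi|-1/2-F(\xi)\bigr|\le L_j^{-10}\}$ has measure $O(L_j^{-10})$.

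We claim that almost surely, for large $j$, every orbit segment of length $L_j+1$ meets $E_j$ a bounded number of times. If $u^tx=gx$ with $|t|\ge1$, then $|g|\gg1/|t|$. This follows by conjugating by $a_{K|t|}$ with $K$ large and using the injectivity radius. So distinct returns of the segment to a disc are $\gg1/L_j$ apart, and they involve different variables $\eps_{j,z}$. The probability that $q$ given returns all lie within $O(L_j^{-10})$ of $E_j$ is $O(L_j^{-6q})$. There are $O(L_j^q)$ choices of returns, and it suffices to consider $O(L_j^{12\dim G})$ starting points. For large $q$ the Borel--Cantelli lemma proves the claim.

Put $\tau_*=\Sigma1_D$. The function $\vartheta(x)=\sum1_D(\xi)\int_0^t\varrho$, summed as above, satisfies
\[\vartheta(u^sx)-\vartheta(x)=\int_0^s\tau_*(u^rx)\,dr\pmod1.\]
Let $0\le f_j\le1$ agree with $1_D$ off $E_j$ and have Lipschitz constant $O(L_j^{10})$. Put $g_j=\Sigma(f_{j+1}-f_j)$ and
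\[\tau_0=\Sigma f_{j_1}+\sum_{j\ge j_1}A_{L_j}g_j.\]
By the claim $\|A_{L_j}g_j\|_\infty\ll L_j^{-1}$, and the Lipschitz constant of $A_{L_j}g_j$ is $O(L_j^{12})$. So $\tau_0$ is H\"older, and it is positive for large $j_1$.

Each $A_{L_j}g_j-g_j$ is a coboundary whose transfer function has $L^1$ norm at most $L_j\|g_j\|_1\ll L_j^{-9}$. Hence $\tau_0$ is cohomologous to $\tau_*$, and the time-change defined by $\tau_0$ has an eigenfunction of frequency $1$. Dividing $\tau_0$ by its integral and composing it with a suitable $a_L$ produces any frequency $\omega>0$. Two flows with a common nonzero frequency have a common periodic factor, so they are not disjoint.
\end{proof}

\begin{thebibliography}{ORW}
\bibitem[AFR]{AFR} M. Artigiani, L. Flaminio and D. Ravotti, \textit{On rigidity properties of time-changes of unipotent flows}, arXiv:2209.01253.
\bibitem[DKW]{DKW} C. Dong, A. Kanigowski and D. Wei, \textit{Rigidity of joinings for some measure preserving systems}, arXiv:1812.05483.
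\bibitem[Fe]{Fe} J. Feldman, \textit{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. 24 (1976).
\bibitem[Fu]{Fu} H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977).
\bibitem[Ka]{Ka} A. Katok, \textit{Monotone equivalence in ergodic theory}, Math. USSR Izv. 11 (1977).
\bibitem[KM]{KM} D. Kleinbock and G. Margulis, \textit{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999).
\bibitem[KS]{KS} D. Kelmer and P. Sarnak, \textit{Strong spectral gaps for compact quotients of products of $PSL(2,\R)$}, J. Eur. Math. Soc. 11 (2009).
\bibitem[KVW]{KVW} A. Kanigowski, K. Vinhage and D. Wei, \textit{Kakutani equivalence of unipotent flows}, Duke Math. J. 170 (2021).
\bibitem[LW]{LW} E. Lindenstrauss and D. Wei, \textit{Time change rigidity for unipotent flows}, arXiv:2502.08081.
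\bibitem[Ne]{Ne} A. Nevo, \textit{Spectral transfer and pointwise ergodic theorems for semi-simple Kazhdan groups}, Math. Res. Lett. 5 (1998).
\bibitem[NW]{NW} H.-H. Nguyen and D. Wei, \textit{Rigidity of time changes of $\mathfrak{sl}_2$-induced unipotent flows on finite volume quotients}, arXiv:2611.15182.
\bibitem[ORW]{ORW} D. Ornstein, D. Rudolph and B. Weiss, \textit{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. 262 (1982).
\bibitem[OS]{OS} D. Ornstein and M. Smorodinsky, \textit{Continuous speed changes for flows}, Israel J. Math. 31 (1978).
\bibitem[Po]{Po} R. Powers, \textit{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. 42 (1975).
\bibitem[R78]{R78} M. Ratner, \textit{Horocycle flows are loosely Bernoulli}, Israel J. Math. 31 (1978).
\bibitem[R81]{R81} M. Ratner, \textit{Some invariants of Kakutani equivalence}, Israel J. Math. 38 (1981).
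\bibitem[R86]{R86} M. Ratner, \textit{Rigidity of time changes for horocycle flows}, Acta Math. 156 (1986).
\bibitem[R87]{R87} M. Ratner, \textit{Rigid reparametrizations and cohomology for horocycle flows}, Invent. Math. 88 (1987).
\bibitem[R90]{R90} M. Ratner, \textit{On measure rigidity of unipotent subgroups of semisimple groups}, Acta Math. 165 (1990).
\bibitem[Ru]{Ru} D. Rudolph, \textit{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. 35 (1979).
\bibitem[T1]{T1} S. Tang, \textit{New time-changes of unipotent flows on quotients of Lorentz groups}, J. Mod. Dyn. 18 (2022).
\bibitem[T2]{T2} S. Tang, \textit{Rigidity of joinings for time-changes of unipotent flows on quotients of Lorentz groups}, arXiv:2107.03295.
\bibitem[Zi]{Zi} R. Zimmer, \textit{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. 20 (1976).
\end{thebibliography}
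\end{document}
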